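\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\hk}{\mathsf P}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[The percolation threshold of finitary random interlacements]{The percolation threshold of finitary random interlacements for arbitrary length distributions}
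\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical intensity of finitary random interlacements on $\Z^d$, $d\ge4$, up to constants, uniformly over all length distributions with finite mean. For $d\ge5$ we prove the sharp asymptotics of Bi, Cai, Li, R\'ath and Zhang without their tail condition, and we show that the threshold vanishes exactly when the length has infinite second moment. This answers a question of R\'ath and Rokob. For $d=4$ their formula is false without the tail condition. We find the quantity that replaces it, a supremum of truncated second moments. It gives the asymptotic lower bound for every family of distributions, and the exact asymptotics for every family that is carried by a vanishing proportion of the dyadic scales.
\end{abstract}
\maketitle

\section{Introduction}

Bowen \cite{Bo} introduced finitary random interlacements (FRI) as a finite-length counterpart of Sznitman's random interlacements \cite{Sz}. The model has two parameters: an intensity $u>0$ and a distribution $\rho\neq\delta_0$ on $\mathbb N=\{0,1,\dots\}$. We write $\mu_i(\rho)$ for the $i$-th moment and always assume $\mu_1(\rho)<\infty$. Every vertex of $\Z^d$ emits a Poisson number of simple random walks, with mean $u/(\mu_1(\rho)+1)$. Each walk makes a $\rho$-distributed number of steps, and all these choices are independent. The traversed edges form a graph $\mathcal I^{u,\rho}$. We study the critical intensity
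\[
u_*(\rho):=\inf\{u>0:\PP[\text{the cluster of $0$ in $\mathcal I^{u,\rho}$ is infinite}]>0\}.
\]

For geometric lengths, Cai and Zhang \cite{CZ} found the order of $u_*$ as the mean length diverges. Erhard and Poisat \cite{EP} had obtained analogous bounds for Wiener sausages. The sharp constant involves the capacity $\capa(A)=\sum_{x\in A}P^x[X_t\notin A\text{ for all }t\ge1]$ of the range of a simple random walk $X$. By \cite{JO} and \cite{ASS}, there are $\varepsilon_d\in(0,\infty)$, with $\varepsilon_4=\pi^2/8$, such that
\begin{equation}\label{eq:cap}
E[\capa(X[0,t])]\sim\varepsilon_d\,t\quad(d\ge5),\qquad E[\capa(X[0,t])]\sim\varepsilon_4\,t/\log t\quad(d=4).
\end{equation}
Bi, Cai, Li, R\'ath and Zhang \cite[Theorem 1.4]{BCLRZ} proved that, for $d\ge4$,
\begin{equation}\label{eq:old}
u_*(\rho_n)\sim\frac{\mu_1(\rho_n)\,(1+\mathbf 1_{d=4}\log\mu_1(\rho_n))}{\varepsilon_d\,\mu_2(\rho_n)}
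\end{equation}
for every \emph{appropriate} family $(\rho_n)$. This means that $\mu_1(\rho_n)\to\infty$ and
\begin{equation}\label{eq:appropriate}
\lim_{A\to\infty}\sup_n\frac1{\mu_2(\rho_n)}\sum_{l\ge A\mu_1(\rho_n)}l^2\rho_n(l)=0 .
\end{equation}
Under \eqref{eq:appropriate}, all the relevant trajectories live on a single scale.

Less is known when many scales contribute. R\'ath and Rokob \cite{RR} showed for $d\ge5$ that the sites visited by the walks percolate at every intensity if $\rho(l)\asymp(\log\log l)^{\epsilon}/(l^3\log l)$ with $\epsilon>0$. They asked whether $\mu_2(\rho)=\infty$ is enough \cite[Question 1.11]{RR}. Pete and Rokob \cite{PR} proved the corresponding statement on nonamenable unimodular transitive graphs. In four dimensions, Chang and Sapozhnikov \cite{CS} showed that the random walk loop soup, whose lengths have a tail of type $l^{-3}$, has a subcritical phase. Chang \cite{Ch} extended this to other models, and Vogel \cite{Vo} recently bounded the logarithmic corrections for that soup at small intensity.

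In this paper we treat all length distributions. Define
\begin{equation}\label{eq:kappa}
\kappa(\rho):=\frac{\varepsilon_d}{\mu_1(\rho)+1}\times
\begin{cases}\mu_2(\rho),&d\ge5;\\[2pt]
\displaystyle\sup_{L\ge1}\frac1{\log(L+1)}\sum_{l\le L}l^2\rho(l),&d=4.\end{cases}
\end{equation}
Only one of our statements needs a hypothesis. A \emph{dyadic interval} is a set $(2^{j-1},2^j]$.

\begin{definition}\label{def:sparse}
Let $d=4$. A family $(\rho_n)$ is \emph{sparse} if there are integers $L_n\to\infty$ and sets $S_n\subset[1,L_n]$, meeting only $o(\log L_n)$ dyadic intervals, such that
\[
\frac{\varepsilon_4}{(\mu_1(\rho_n)+1)\log(L_n+1)}\sum_{l\in S_n}l^2\rho_n(l)\sim\kappa(\rho_n).
\]
\end{definition}

\begin{remark}
Appropriate families are sparse. Indeed, with $\mu=\mu_1(\rho_n)$, the set $S_n=[\mu/\log\mu,\mu\log\mu]$ carries a proportion $1-o(1)$ of $\mu_2(\rho_n)$, while smaller lengths carry at most $\mu_2(\rho_n)/\log^2\mu$. This also shows that $1/\kappa(\rho_n)$ is then equivalent to the right-hand side of \eqref{eq:old}.
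\end{remark}

We can now state the result.

\begin{theorem}\label{thm:main}
Let $d\ge4$.
\begin{enumerate}
\item[(i)] There are $c,C\in(0,\infty)$, depending only on $d$, such that every $\rho$ satisfies
\[c/\kappa(\rho)\le u_*(\rho)\le C/\kappa(\rho),\qquad\text{where }1/\infty=0.\]
\item[(ii)] If $d\ge5$, then $u_*(\rho_n)\kappa(\rho_n)\to1$ for every family with $\kappa(\rho_n)<\infty$ and $\kappa(\rho_n)\to\infty$.
\item[(iii)] If $d=4$, then $\liminf u_*(\rho_n)\kappa(\rho_n)\ge1$ for every such family, and $u_*(\rho_n)\kappa(\rho_n)\to1$ if the family is sparse.
\end{enumerate}
\end{theorem}

For $d\ge5$ this removes \eqref{eq:appropriate} altogether, and it weakens $\mu_1\to\infty$ to $\mu_2/(\mu_1+1)\to\infty$. Part (i) decides when there is a subcritical phase.

\begin{corollary}
For $d\ge5$, $u_*(\rho)>0$ if and only if $\mu_2(\rho)<\infty$. For $d=4$, $u_*(\rho)>0$ if and only if $\sum_{l\le L}l^2\rho(l)=O(\log L)$.
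\end{corollary}

If $\mathcal I^{u,\rho}$ percolates, so does its set of sites. The question of R\'ath and Rokob therefore has a positive answer.

\begin{remark}
Formula \eqref{eq:old} does not extend to all families when $d=4$. Fix $\lambda>0$ and let $\rho_n=(1-\lambda n^{-2})\delta_n+\lambda n^{-2}\delta_{n^2}$. This family is sparse, so
\[
\frac1{u_*(\rho_n)}\sim\frac{\varepsilon_4n}{\log n}\max\Big\{1,\frac{1+\lambda}2\Big\}.
\]
In place of the maximum, \eqref{eq:old} would give $1+\lambda$, and the mean capacity of a size-biased trajectory would give $1+\lambda/2$. Thus even the Galton--Watson prediction is wrong. If the second atom is placed at $2^n$ with weight $n^24^{-n}$, the family satisfies the relaxed condition proposed in \cite[Remark 1.3]{BCLRZ}, and \eqref{eq:old} is off by a factor $2$.
\end{remark}

We now outline the proof. Let $\nu(\ell)$ be the mean number of trajectories with $\ell$ vertices that start at a given site. Take two independent walks of length $a$, and count the translates of the second that are connected to the first through trajectories of length at most $a$. Write the mean of this count as $p(a)a^2$. Our estimates are rigorous versions of the approximate identity
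\begin{equation}\label{eq:flow}
\frac1{p(a)}\approx\frac{(\log a)^{\mathbf 1_{d=4}}}{\varepsilon_d}-\sum_{\ell\le a}\ell^2\nu(\ell).
\end{equation}
The right-hand side reaches zero at some scale essentially when $u\kappa(\rho)$ exceeds $1$.

For the lower bound on $u_*$ we sum a geometric series over chains of trajectories. In four dimensions this has to be done scale by scale. At each scale we also show that two walks which are connected once tend to be connected again. This produces the logarithm in \eqref{eq:flow}, with the exact constant.

For the upper bound we compress everything below scale $a$ into a \emph{link system}. This is a local relation between paths of length $a$, trimmed so that no path has much more than the average degree, whatever the configuration. The deterministic degree bound makes cycles of longer trajectories rare, uniformly over their lengths. We can therefore pass to a stronger link system at a larger scale, however thinly the lengths are spread. We iterate until a single dyadic scale is heavy enough for coarse graining.

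Several ingredients have precedents. Enlarging a cluster with successively longer trajectories is the strategy of \cite{RR}; see also \cite{CS}. The final comparison with a branching process follows the scheme of Penrose \cite{Pe} and of \cite{BCLRZ}. Decomposing at a last intersection is Lawler's method in four dimensions \cite{La}. For loop soups, Vogel \cite{Vo} absorbs small loops into longer ones before summing over chains, and Gao \cite{Ga} derives a renormalization inequality from a second moment bound on connections between two walks.

One case is left open. For families in $d=4$ that are not sparse, such as $\rho_n(l)\propto l^{-3}\mathbf 1_{l\ge n}$, we prove only that the limit points of $u_*(\rho_n)\kappa(\rho_n)$ lie in $[1,C]$. In this example, at the threshold, a box of side $\sqrt l$ contains on average a bounded number of trajectories of length about $l$. The branching approximation then has no small parameter, and we do not claim that the limit is $1$.

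Section 2 collects notation and preliminary facts. Section 3 proves the lower bounds. Section 4 deduces the upper bounds from two propositions on link systems, which are proved in Section 5. The appendix contains the proofs of three technical lemmas.

\section{Notations and Preliminaries}

Distances, diameters and the boxes $B(x,r)$ refer to the $\ell^\infty$ norm $|\cdot|$. Constants $c,C$ depend only on $d$ and may change from line to line; further dependence is shown by subscripts. We set $c_*:=1/\varepsilon_4=8/\pi^2$. We use the Harris and BK inequalities \cite{Gr} and the multivariate Mecke formula \cite{LP} in their standard forms.

\medskip
\textbf{Paths and soups.} A \emph{path of size $\ell$} is a nearest-neighbor sequence $\alpha=(\alpha(0),\dots,\alpha(\ell-1))$, often identified with its range. The measure $\Lambda_\ell$ gives mass $(2d)^{1-\ell}$ to each such path. Under $\Lambda_\ell$, the sub-path of size $a$ at a given position has image measure $\Lambda_a$. Given this sub-path, the rest consists of two independent simple random walks.

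Let $\nu$ be a non-negative function on $\{2,3,\dots\}$ with $|\nu|:=\sum_\ell\ell\nu(\ell)<\infty$. The \emph{soup} is the Poisson process with intensity $\sum_\ell\nu(\ell)\Lambda_\ell$. Its points are called \emph{trajectories}, and they carry independent uniform labels, used for thinning. The \emph{mass} of a set $I$ of sizes is $m(I):=\sum_{\ell\in I}\ell^2\nu(\ell)$. Put
\[
\Phi:=\varepsilon_d\,m([2,\infty))\quad(d\ge5),\qquad\Phi:=\varepsilon_4\sup_{L\ge2}\frac{m([2,L])}{\log L}\quad(d=4).
\]
Summing over dyadic intervals gives
\begin{equation}\label{eq:tail}
\sum_{\ell>b}\ell\nu(\ell)\le C\Phi\,\frac{\log(2b)}b\quad(b\ge1),\qquad\text{and so}\quad|\nu|\le C\Phi.
\end{equation}
Walks with no steps do not affect $\mathcal I^{u,\rho}$. So FRI corresponds to $\nu(\ell)=u\rho(\ell-1)/(\mu_1(\rho)+1)$, and then
\begin{equation}\label{eq:dict}
|\nu|\le u,\qquad u\kappa(\rho)\le\Phi\le\min\{4u\kappa(\rho),\,u\kappa(\rho)+Cu\}.
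\end{equation}

A \emph{string} is a sequence of pairwise different paths present in the soup in which consecutive terms intersect. It is a \emph{$b$-string} if all its terms have size at most $b$, and it is \emph{from $x$} if its first term visits $x$. We write $\alpha\leftrightarrow_b\beta$ if $\alpha$ meets $\beta$, or if some $b$-string has its first term meeting $\alpha$ and its last term meeting $\beta$. Each site is visited by finitely many trajectories. Hence the soup \emph{percolates} if and only if an infinite string exists with positive probability. Thinning the soup or shortening its trajectories cannot create percolation.

\medskip
\textbf{Simple random walk.} Let $\hk_t(x):=P^0[X_t=x]$. For $t,r\ge1$ we have the standard bounds \cite{LL}
\begin{equation}\label{eq:rw}
\begin{gathered}
\hk_t(x)\le Ct^{-d/2}e^{-c|x|^2/t},\qquad P^0[\diam X[0,t]>r]\le Ce^{-cr^2/t},\\
P^0[X[0,t]\subset B(0,r)]\ge ce^{-Ct/r^2}.
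\end{gathered}
\end{equation}
For $d=4$, the local limit theorem gives $\hk_t(z)\sim c_*t^{-2}$ when $t\to\infty$, $|z|^2/t\to0$ and $z$ has the parity of $t$. Hence, for fixed $A$,
\begin{equation}\label{eq:lclt}
\hat a^2\sum_{i,j=1}^n\hk_{(i+j)\hat a-t}(z)\sim\frac{c_*}2\log n\qquad(n\to\infty),
\end{equation}
uniformly over odd $\hat a$, $|z|\le A\sqrt{\hat a}$ and $0\le t\le(2-1/A)\hat a$. The factor $\frac12$ comes from parity.

Let $f(a):=a^{-2}E^0[\Lambda_a(\beta:\beta\text{ meets }X[0,a-1])]$. The following consequence of \eqref{eq:cap} is proved in the appendix.

\begin{lemma}\label{le:f}
As $a\to\infty$, $f(a)\to\varepsilon_d$ if $d\ge5$, and $f(a)\sim\varepsilon_4/\log a$ if $d=4$.
\end{lemma}

\textbf{Kernels.} A function of some paths and of the soup is \emph{invariant} if it is unchanged when the paths and the soup are translated together. A \emph{kernel of scale $a$} is a non-negative invariant function $Z(\alpha,\beta)$ of two paths of size $a$. Kernels act and compose by integration against $\Lambda_a$, and $Z^*(\alpha,\beta):=Z(\beta,\alpha)$. Thus $Z1(\alpha)=\int Z(\alpha,\beta)\Lambda_a(d\beta)$ is the \emph{degree} of $\alpha$. For an invariant function $g$ of one path, $\av g$ is its expectation when the path is a simple random walk independent of the soup. Translation invariance gives the mass transport identity
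\begin{equation}\label{eq:mtp}
\av{g\cdot Zh}=\av{h\cdot Z^*g}.
\end{equation}

A \emph{relation} is a symmetric $\{0,1\}$-valued kernel. Its \emph{$\gamma$-cutoff} is obtained by discarding the pairs with $\diam(\alpha\cup\beta)>\sqrt a/\gamma$. Suppose that a relation satisfies $Z1\le D$ and vanishes when $\dist(\alpha,\beta)>\sqrt a$. In each discarded pair, one of the paths then has diameter above $(\gamma^{-1}-1)\sqrt a/2$. By \eqref{eq:rw} and \eqref{eq:mtp}, there is $\gamma_0\in(0,\frac1{100}]$ such that
\begin{equation}\label{eq:cutoff}
\text{for $\gamma\le\gamma_0$, the $\gamma$-cutoff lowers $\av{Z1}$ by at most $\gamma D/2$.}
\end{equation}

The next lemma, also proved in the appendix, is how we enforce degree bounds.

\begin{lemma}[Trimming]\label{le:trim}
Let $h(\xi)\ge0$ be an invariant function of a path $\xi$ of size $s$, determined by $\xi$ and the trajectories that start within distance $A\sqrt s$ of it. Assume that
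\[\E[h(\xi)^2]\le V^2(1+\diam\xi/\sqrt s)^{2d}\quad\text{for every fixed }\xi.\]
For a path $\alpha$ of size $a\ge ns$, let $H(\alpha)$ be the sum of $h$ over its first $n$ consecutive segments of size $s$. Let $Z^0$ be a relation of scale $a$ with $Z^01\le H$, let $\bar H\ge\av H$ be a positive constant, and let $t\in(0,1]$. Then the relation
\[Z(\alpha,\beta):=Z^0(\alpha,\beta)\,\mathbf 1\{H(\alpha)\vee H(\beta)\le(1+t)\bar H\}\]
satisfies $Z1\le(1+t)\bar H$ and $\av{Z1}\ge\av{Z^01}-C_AV^2n/(t^2\bar H)$.
\end{lemma}

\section{Proof of the lower bounds}

By \eqref{eq:tail} and \eqref{eq:dict}, all the lower bounds in Theorem \ref{thm:main} follow from the next statement.

\begin{proposition}\label{pr:lower}
For every $\epsilon\in(0,\frac1{10})$ there is $u_0>0$ such that the soup does not percolate if $|\nu|\le u_0$ and $\Phi\le1-3\epsilon$.
\end{proposition}

Let $\tau_b(\alpha,\beta):=\PP[\alpha\leftrightarrow_b\beta]$. Let $\mathcal H_a$ be the finite-dimensional space of deterministic invariant functions of a path of size $a$, with inner product $\av{gh}$. Viewing $\tau_b$ as a kernel of scale $a$, put
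\[F(a,b):=a^{-2}\av{\tau_b1},\qquad N(a,b):=a^{-2}\|\tau_b\|_{\mathcal H_a\to\mathcal H_a}.\]
Then $F\le N$, $F(a,0)=f(a)$ and $N(a,0)\le1$.

\begin{lemma}\label{le:add}
Let $a,n\ge1$ and $0\le b<b'\le\infty$.
\begin{enumerate}
\item[(a)] $F(na,b)\le F(a,b)$, $N(na,b)\le N(a,b)$ and $N(na,b)\le F(a,b)+3n^{-1/2}N(a,b)$.
\item[(b)] Suppose that $q\ge N(a,b)$ and $\theta:=qa^2\sum_{b<\ell\le b'}\nu(\ell)\lceil\ell/a\rceil^2<1$. Then
\[N(na,b')\le N(na,b)+q\theta/(1-\theta).\]
Moreover, a $b'$-string from $0$ with at least $j$ terms of size above $b$ exists with probability at most $\theta^j$.
\item[(c)] A string from $0$ with a term of size above $b$ exists with probability at most
\[N(a,b)\,a^2\sum_{\ell>b}\nu(\ell)\lceil\ell/a\rceil.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau$ for $\tau_b$ at scale $a$. Let $S_n:\mathcal H_a\to\mathcal H_{na}$ sum a function over the $n$ consecutive segments of size $a$. The segments have independent increments, so $S_n^*S_n=n^2\Pi+n(I-\Pi)$, where $\Pi$ projects onto the constants. By a union bound over pairs of segments, $\tau_b$ between paths of sizes $na$ and $n'a$ is dominated by the kernel of $S_n\tau S_{n'}^*$. Part (a) follows, because $\|S_n\|=n$ and $\|S_n\tau S_n^*\|=\|G\tau G\|$ with $G=n\Pi+\sqrt n(I-\Pi)$.

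For (b), cut a string from $\alpha$ to $\beta$ at its terms $\zeta_1,\dots,\zeta_j$ of size above $b$. The connections $\alpha\leftrightarrow_b\zeta_1,\dots,\zeta_j\leftrightarrow_b\beta$ occur disjointly, and they are independent of the presence of the $\zeta_i$. Apply a union bound and the BK inequality, and extend each $\zeta_i$ to the next multiple of $a$. At scale $na$ this gives
\[
\tau_{b'}\le\tau_b+\sum_{j\ge1}S_n\tau(Q\tau)^jS_n^*,\qquad Q:=\sum_{b<\ell\le b'}\nu(\ell)S^*_{\lceil\ell/a\rceil}S_{\lceil\ell/a\rceil}.
\]
Since $\|Q\|\|\tau\|\le\theta$, the first claim follows. For strings from $0$, take $\alpha$ to be an independent walk of size $a$ started at $0$, and stop at $\zeta_j$. The same argument bounds the probability by $\av{(\tau Q)^{j-1}\tau1}\sum_{b<\ell\le b'}\nu(\ell)\lceil\ell/a\rceil$. This gives the second claim, and the case $j=1$, $b'=\infty$ gives (c).
\end{proof}

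\begin{proof}[Proof of Proposition \ref{pr:lower} for $d\ge5$]
By Lemmas \ref{le:f} and \ref{le:add}(a), we can fix $a$ with $N(a,0)\le q:=(1+\epsilon)\varepsilon_d$. Apply Lemma \ref{le:add}(b) with $b=0$ and $b'=\infty$. We have $\theta\le(1+\epsilon)\Phi+3qa^2|\nu|$, which is below $1$ when $|\nu|$ is small.
\end{proof}

For the rest of this section let $d=4$, $|\nu|\le1$ and $\Phi\le1-3\epsilon$. We choose a small $\delta=\delta(\epsilon)$, then a large integer $j_0$, and finally $u_0$. Put $b_{-1}:=0$ and
\[
j_{k+1}:=\lceil(1+\delta)j_k\rceil,\qquad b_k:=2^{j_k},\qquad w_k:=2^{\lceil\sqrt{j_k}\rceil},\qquad a_k:=b_k/w_k .
\]
Following \eqref{eq:flow}, define
\[
\frac1{q_k}:=(1-\epsilon)c_*\log b_k-(1+\epsilon)m([2,b_k]),\qquad y_k:=q_k\log\frac{b_{k+1}}{b_k}.
\]
The assumption on $\Phi$ gives
\begin{equation}\label{eq:qk}
\epsilon c_*\log b_k\le1/q_k\le c_*\log b_k,\qquad\delta\le y_k\le3\delta/\epsilon.
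\end{equation}
We prove the following statement by induction.
\begin{itemize}
\item[$(\mathrm H_k)$] $N(a_k,b_k)\le q_k$. Moreover, for all $0\le i\le k$ and $j\ge1$, a $b_i$-string from $0$ with at least $j$ terms of size above $b_{i-1}$ exists with probability at most $(1-\epsilon/4)^j$.
\end{itemize}

\begin{lemma}\label{le:gain}
If $\delta$ is small enough and $j_0$ is then large enough, $(\mathrm H_k)$ implies
\[N(a_{k+1},b_k)\le q_k\big(1-(1-\epsilon)c_*y_k\big).\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pr:lower} for $d=4$, assuming Lemma \ref{le:gain}]
By Lemmas \ref{le:f} and \ref{le:add}(a),
\[N(a_0,0)\le f(a_0/w_0)+3w_0^{-1/2}\le(1+\epsilon/2)/(c_*\log b_0).\]
In Lemma \ref{le:add}(b) with $b=0$ and $b'=b_0$, we can make $\theta$ arbitrarily small by decreasing $u_0$. This gives $(\mathrm H_0)$.

Assume $(\mathrm H_k)$. Put $x:=(1-\epsilon)c_*y_k$ and $\theta':=(1+\epsilon)q_km((b_k,b_{k+1}])$, so that $q_{k+1}=q_k/(1+x-\theta')$. For small $\delta$ we have $x\le\epsilon/5$. We also have $\theta'<1$, because
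\[(1+\epsilon)m([2,b_{k+1}])\le(1-2\epsilon)(1+2\delta)c_*\log b_k<(1-\epsilon)c_*\log b_k .\]
Apply Lemma \ref{le:add}(b) with $(a,b,b',q)=(a_k,b_k,b_{k+1},q_k)$. Since $w_k$ is large, $(1+\epsilon/2)\theta\le\theta'$. In particular $\theta\le1-\epsilon/4$, which gives the second part of $(\mathrm H_{k+1})$. Together with Lemma \ref{le:gain}, and with $e:=\theta'-\theta\ge\epsilon\theta/2$, we get
\[
\frac{N(a_{k+1},b_{k+1})}{q_{k+1}}\le\Big(\frac1{1-\theta}-x\Big)(1+x-\theta')
\le1+\frac{2x\theta-e(1-x)}{1-\theta}\le1 .
\]
So $(\mathrm H_k)$ holds for all $k$, and there is almost surely no infinite $b_k$-string. An infinite string must therefore contain a term of size above $b_k$. By Lemma \ref{le:add}(c), \eqref{eq:tail} and \eqref{eq:qk}, such a string from $0$ exists with probability at most $Cq_ka_k(\log b_k)/b_k\le C/(\epsilon w_k)$. This tends to $0$.
\end{proof}

The proof of Lemma \ref{le:gain} uses a second moment estimate, which we defer to the appendix.

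\begin{lemma}\label{le:three}
Let $d=4$, $\gamma\le\gamma_0$, $a\ge2/\gamma$ and $R=\sqrt a/\gamma$. Let $Z$ be a relation of scale $a$ that vanishes when $\diam(\alpha\cup\beta)>R$, with $Z1\le2qa^2$ and $\av{Z1}\ge(1-3\gamma)qa^2$. Let $X,Y,Y'$ be simple random walks with $4na$ steps, independent of each other and of the soup, started within distance $R$ of each other. If $n\ge C_\gamma$, then with probability at least
\[(1-8\gamma)c_*q\log n-C_\gamma(q\log n)^2\]
we have $Z(\alpha,\beta)=1$ for some sub-path $\alpha$ of $X[1,4na]$ and some sub-path $\beta$ of $Y$ or $Y'$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{le:gain}]
Write $b,w,q,y$ for $b_k,w_k,q_k,y_k$. Put $s:=wb$, $a:=ws$ and $\gamma:=\gamma_0\wedge(\epsilon/30)$, and define $n$ by $na=a_{k+1}/w$. Below, $o(1)$ refers to $j_0\to\infty$, uniformly in $k$. Note that $w=b^{o(1)}$, so $q\log n=(1+o(1))y$. Note also that $w$ exceeds $\exp((\log\log b)^3)$. By Lemma \ref{le:add}(a), $N(a_{k+1},b)\le F(na,b)+3qw^{-1/2}$. As $y\ge\delta$, it suffices to prove
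\begin{equation}\label{eq:gain}
F(na,b)\le q\big(1-(1-\epsilon/2)c_*y\big).
\end{equation}
We have $F(na,b)\le F(a,b)\le F(s,b)\le q$, and $y\le\gamma$ for small $\delta$. So we may assume $F(a,b)\ge(1-\gamma)q$.

\emph{Step 1: clusters are small.} Let $\mathcal C$ be the cluster of $0$ formed by the trajectories of size at most $b$, and let $r_j:=(j+1)^{k+2}\sqrt b$. If $\mathcal C\not\subset B(0,r_j)$, take a $b$-string from $0$, stopped at the first term that leaves this box. Either one of its terms has diameter above $\sqrt{jb}$, or it has at least $(j+1)^{k+1}$ terms. In the second case, by the pigeonhole principle and induction on $k$, there is $i\le k$ such that some block of consecutive terms is a $b_i$-string with at least $j$ terms of size above $b_{i-1}$. A union bound over the sites of the box, with \eqref{eq:rw} and $(\mathrm H_k)$, gives
\[\PP[\mathcal C\not\subset B(0,r_j)]\le C(k+1)r_j^4e^{-c\epsilon j}.\]
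Since $k\le C_\delta\log\log b$, we have $r_{\lceil\log^2b\rceil}\le\sqrt s$. Summing over $j\ge\log^2b$ yields
\begin{equation}\label{eq:local}
\E\big[|\mathcal C|;\ \mathcal C\not\subset B(0,\sqrt s)\big]\le1/b.
\end{equation}

\emph{Step 2: trimming.} Let $Z^0(\alpha,\beta)=1$ if the two paths meet, or if they are joined by a $b$-string whose union has diameter at most $2\sqrt s$. Since $\Lambda_a(\beta\text{ meets }A)\le a|A|$, \eqref{eq:local} gives $\av{Z^01}\ge a^2(F(a,b)-1/b)$ at scale $a$. For $\xi$ of size $s$ put
\[h(\xi):=w\Lambda_s(\beta:Z^0(\xi,\beta)=1)\le Cw(\diam\xi+\sqrt s)^4 .\]
The sum $H$ of $h$ over the $w$ segments of a path of size $a$ dominates $Z^01$, and $\av H\le a^2F(s,b)\le qa^2$. Apply Lemma \ref{le:trim} with $t=1$, $\bar H=qa^2$ and $V=Cws^2$. The loss is at most $Ca^2/(qw)=o(qa^2)$. After a $\gamma$-cutoff we obtain a relation $Z$ that satisfies the hypotheses of Lemma \ref{le:three}, and $Z(\alpha,\beta)=1$ implies $\alpha\leftrightarrow_b\beta$.

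\emph{Step 3: the last connection.} Cut two paths $\alpha,\beta$ of size $na$ into segments $\alpha_i,\beta_j$ of size $a$, and let $\alpha_{>i}$ be the part of $\alpha$ after $\alpha_i$. Consider the last $i$ with $\alpha_i\leftrightarrow_b\beta$. The Harris inequality gives
\[
\tau_b(\alpha,\beta)\le\sum_{i,j}\tau_b(\alpha_i,\beta_j)\big(1-\tau_b(\alpha_{>i},\beta)\big)
\le\sum_{i,j}\Big(\tau_b(\alpha_i,\beta_j)-\E[Z(\alpha_i,\beta_j)]\,\tau_b(\alpha_{>i},\beta)\Big).
\]
Integrate over a random walk $\alpha$ and over $\Lambda_{na}(d\beta)$. For all but a proportion $3/w$ of the pairs $(i,j)$, at least $n/w$ segments follow $\alpha_i$, and at least $n/w$ lie on each side of $\beta_j$. Given $\alpha_i$ and $\beta_j$, these three parts are independent walks. If $\E[Z(\alpha_i,\beta_j)]>0$, they start within distance $\sqrt a/\gamma$ of each other. The relation $\leftrightarrow_b$ ignores the orientation of paths, so Lemma \ref{le:three} applies with $n/(4w)$ in place of $n$. For small $\delta$, it shows that the conditional mean of $\tau_b(\alpha_{>i},\beta)$ is at least $(1-10\gamma)c_*y$. Hence
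\[F(na,b)\le q-(1-3/w)(1-3\gamma)(1-10\gamma)c_*yq,\]
which implies \eqref{eq:gain}.
\end{proof}

\section{Proof of the upper bounds}

In Subsection 4.1 we define link systems and state the two propositions on which the proof rests. In Subsection 4.2 we combine them into a criterion for percolation. In Subsection 4.3 we apply the criterion. Throughout,
\[\sigma(a,b):=\int_a^bt^{1-d/2}\,dt .\]
Thus $\sigma(a,b)=\log(b/a)$ for $d=4$, and $\sigma(a,\infty)\le2a^{-1/2}$ for $d\ge5$.

\subsection{Link systems}

\begin{definition}
Let $\eta\in(0,1]$. An \emph{$\eta$-link system of scale $a$ and strength $p>0$} is a relation $Z$ of scale $a$ such that:
\begin{enumerate}
\item[(L1)] $Z(\alpha,\beta)=1$ implies $\alpha\leftrightarrow_a\beta$ and $\dist(\alpha,\beta)\le\sqrt a$;
\item[(L2)] $Z(\alpha,\beta)$ is determined by the trajectories of size at most $a$ that start within distance $\sqrt a$ of $\alpha\cup\beta$;
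\item[(L3)] $\av{Z1}=pa^2$, and almost surely $Z1(\alpha)\le(1+\eta)pa^2$ for every $\alpha$.
\end{enumerate}
For short, we then say that $(a,p)$ is an \emph{$\eta$-system}.
\end{definition}

\begin{lemma}\label{le:initial}
Fix $\eta$. For all large powers $a$ of $2$ there is an $\eta$-system $(a,p)$ which does not depend on the soup, and $p\sim f(a)$ as $a\to\infty$.
\end{lemma}

\begin{proof}
Write $a=ns$ with $n\asymp\log^3a$. Let $Z^0$ be the indicator that two paths meet, and let $h(\xi):=n\Lambda_s(\beta\text{ meets }\xi)\le ns^2$. Apply Lemma \ref{le:trim} with $t=\eta/2$ and $\bar H=a^2f(s)$. By Lemma \ref{le:f}, $\bar H\sim a^2f(a)=\av{Z^01}$, and the loss is at most $C_\eta a^2/(nf(s))=o(\bar H)$.
\end{proof}

The first proposition moves a link system to a larger scale.

\begin{proposition}\label{pr:step}
Let $K\ge1$ and $0<\eta\le1/(100K)$. There is $\delta\in(0,\eta]$ such that, for every $\gamma>0$, the following holds for all large integers $T$. Let $(a,p)$ be an $\eta$-system with $a\ge T$ and $pa^{2-d/2}\le1/T$. Let $a'\ge T^2a$ be an integer with $\Delta:=p\sigma(a,a')\le\delta$, and let $0\le\theta\le1\wedge p\,m([Ta,a'/T])$. Then there is an $\eta$-system $(a',p')$ with
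\begin{equation}\label{eq:step}
1-\gamma-c_*\Delta+(1-3K\eta)\sum_{k=1}^K\theta^k\ \le\ \frac{p'}p\ \le\ 1+2\sum_{k=1}^K\theta^k .
\end{equation}
\end{proposition}

The second gives percolation once a single dyadic scale is heavy.

\begin{proposition}\label{pr:end}
For every $\epsilon\in(0,1]$, the following holds for all small $\eta$. Let $(a,p)$ be an $\eta$-system with $a\ge1/\eta$. If some $b$ satisfies
\[p\sigma(a,b)\le\eta,\qquad p\,m([a/\eta,b])\ge1+2\epsilon,\qquad p\,m([b/2,b])\ge\epsilon,\]
then the soup percolates.
\end{proposition}

Both are proved in Section 5. Their constants, like all those below, do not depend on $\nu$.

\subsection{A criterion for percolation}

We now remove the last hypothesis of Proposition \ref{pr:end}. We first do so at the price of a large constant.

\begin{lemma}\label{le:crude}
There are $\eta_0>0$ and $C_0<\infty$ with the following property. If $(a,p)$ is an $\eta_0$-system with $a\ge C_0$, and some $b$ satisfies $p\sigma(a,b)\le1/C_0$ and $p\,m([C_0a,b])\ge C_0$, then the soup percolates.
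\end{lemma}

\begin{proof}
Fix $\eta_0\le\frac1{100}$ for which Proposition \ref{pr:end} holds with $\epsilon=1$. Take $\delta$ and $T\ge1/\eta_0$ from Proposition \ref{pr:step} with $K=1$, $\eta=\eta_0$ and $\gamma=\frac1{100}$. For $\theta=1$, \eqref{eq:step} then gives $1.9\le p'/p\le3$. Let $C_1:=1000\log_2T$, and let $C_0$ be large in terms of these constants.

Suppose that the soup does not percolate. Thin it so that the mass above $a$ is carried by $[C_0a,b]$ and equals $C_1/p$. Let $\lambda:=C_0C_1/2$, and let $b_*$ maximize $m((a,t])-\lambda\sigma(a,t)$ over the integers $t\in[a,b]$. Put $\bar m(t):=m((t,b_*])$. Maximality gives
\begin{equation}\label{eq:sun}
\bar m(t)\ge\lambda\sigma(t,b_*)\quad\text{for integers }t\in[a,b_*],\qquad\bar m(a)\ge C_1/(2p).
\end{equation}
Call an $\eta_0$-system $(\tilde a,\tilde p)$ \emph{admissible} if
\[\tilde a\ge a,\qquad\tilde p\,\bar m(T\tilde a)\ge C_1/2,\qquad\tilde p\,\bar m(\tilde a)\le C_1 .\]
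The system $(a,p)$ is admissible, and every admissible system has $T\tilde a<b_*$. We reach a contradiction by producing, from any admissible $(\tilde a,\tilde p)$, an admissible system of larger scale.

By \eqref{eq:sun}, $\tilde p\sigma(\tilde a,b_*)\le2/C_0\le\delta$. This also gives $\tilde p\tilde a^{2-d/2}\le1/T$. Proposition \ref{pr:end} now shows that each set $[t/2,t]\cap[T\tilde a,b_*]$ has mass below $3/\tilde p$. Let $a'$ be the least integer with $\tilde p\,\bar m(a')\le C_1/3$, so that $T\tilde a<a'\le b_*$. The set $[a'/T,Ta']\cap[T\tilde a,b_*]$ has mass at most $3(2\log_2T+1)/\tilde p\le C_1/(100\tilde p)$. Hence
\[
\tilde p\,\bar m(Ta')\ge\Big(\frac13-\frac1{100}\Big)C_1,\qquad\tilde p\,m([T\tilde a,a'/T])\ge\Big(\frac16-\frac1{100}\Big)C_1\ge1 .
\]
In particular $a'\ge T^2\tilde a$. Proposition \ref{pr:step} with $\theta=1$ gives a system $(a',p')$ with $1.9\le p'/\tilde p\le3$, and this system is admissible.
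\end{proof}

\begin{proposition}\label{pr:window}
For every $\epsilon\in(0,1]$, the following holds for all small $\eta$. If $(a,p)$ is an $\eta$-system with $a\ge1/\eta$, and some $b$ satisfies $p\sigma(a,b)\le\eta$ and $p\,m([a/\eta,b])\ge1+\epsilon$, then the soup percolates.
\end{proposition}

\begin{proof}
Let $K:=\lceil8C_0/\epsilon\rceil$. Take $T$ from Proposition \ref{pr:step} for this $K$, for $\gamma=\frac1{100}$, and with $\eta_0\wedge\frac1{100K}$ in the role of $\eta$. Let $t$ be the least integer with $p\,m([a/\eta,t])\ge1+\epsilon/2$. Then $p\,m([t,b])\ge\epsilon/2$.

Suppose first that $p\,m([C_0Tt,b])\ge\epsilon/4$. For small $\eta$, Proposition \ref{pr:step} applies with $a'=Tt$ and $\theta=1$. It gives an $\eta_0$-system $(a',p')$ with $Kp/2\le p'\le3Kp$. Then $p'm([C_0a',b])\ge C_0$ and $p'\sigma(a',b)\le3K\eta$, so Lemma \ref{le:crude} applies.

Otherwise $[t,b\wedge C_0Tt]$ has mass at least $\epsilon/(4p)$. So some $b'\in[t,b]$ satisfies
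\[p\,m([b'/2,b'])\ge\epsilon':=\epsilon/(4\lceil\log_2(C_0T)\rceil).\]
Also $p\,m([a/\eta,b'])\ge1+2\epsilon'$. As $\epsilon'$ depends only on $\epsilon$, Proposition \ref{pr:end} applies for small $\eta$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}(ii)]
Fix $\epsilon\in(0,1)$ and take $\eta$ from Proposition \ref{pr:window}. By Lemmas \ref{le:initial} and \ref{le:f}, we can fix an $\eta$-system $(a,p)$ with $a\ge1/\eta$, $p\ge(1-\epsilon)\varepsilon_d$ and $p\sigma(a,\infty)\le\eta$. So the soup percolates whenever
\begin{equation}\label{eq:five}
(1-\epsilon)\varepsilon_d\,m([a/\eta,\infty))>1+\epsilon .
\end{equation}
The sizes below $a/\eta$ have mass at most $|\nu|a/\eta$, which tends to $0$ with $u$. Now use \eqref{eq:dict} and let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}(i)]
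Suppose that the soup does not percolate. By \eqref{eq:dict}, it suffices to show $\Phi\le C$. The first steps of the trajectories open each edge independently with probability $1-\exp(-\frac1d\sum_\ell\nu(\ell))$. So $\sum_\ell\nu(\ell)\le C$, and $m([2,t])\le Ct^2$ for all $t$. For $d\ge5$ we conclude by \eqref{eq:five} with $\epsilon=\frac12$.

For $d=4$, take $\eta$ from Proposition \ref{pr:window} with $\epsilon=1$, and use the systems of Lemma \ref{le:initial}. We obtain $m([a/\eta,a^{1+\eta/3}])\le4\log a$ for all powers $a\ge C$ of $2$. For $\log_2a=\lceil(1+\eta/6)^k\rceil$, these intervals cover all large sizes. Summing over $k$ gives $m([2,L])\le C\log L$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}(iii)]
Fix $\epsilon\in(0,1]$. We claim that there is $\lambda=\lambda(\epsilon)$ such that the soup percolates under the following conditions: $|\nu|\le1$; $\nu$ is carried by $[2,L]$; every dyadic interval has mass $0$ or at least $\lambda$; and $m([2,L])\ge(1+\epsilon)c_*\log L$.

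The claim suffices. Indeed, take a sparse family and $u=(1+3\epsilon)/\kappa(\rho_n)$. Keep only the lengths in $S_n$, and then delete the dyadic intervals of mass below $\lambda$. This deletion removes mass $o(\log L_n)$, so the conditions hold with $L=L_n+1$ for large $n$.

\emph{Constants.} Let $\epsilon_1:=\epsilon/100$ and choose $K$ with $(1-\epsilon_1)^K\le\epsilon_1$. Choose $\eta\le\epsilon_1/(3K)$ for which Proposition \ref{pr:window} holds with $\epsilon_1$. Take $\delta$ from Proposition \ref{pr:step}, put $\gamma:=\epsilon_1\delta/4$, and take a corresponding $T=2^t\ge1/\eta$. Let $J:=2t\lceil1/\epsilon_1\rceil$ and $p_*:=\min\{1/T,\delta/(2J)\}$.

By averaging, there is a residue $r$ such that the intervals $(a/T,aT]$, for $a\in\mathcal A:=\{2^j:j\equiv r\bmod J\}$, carry at most a proportion $\epsilon_1$ of the mass. Delete these sizes. Lemma \ref{le:initial} gives an $\eta$-system $(a_0,p_0)$ with $a_0\in\mathcal A$, $T\le a_0\le C_\epsilon$, $p_0\le p_*$ and $1/p_0\le(1+\epsilon_1)c_*\log a_0$. Choose $\lambda>\max\{C_\epsilon,6K/p_*\}$. Then $m([2,a_0])=0$, because this mass is at most $a_0|\nu|<\lambda$.

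\emph{The iteration.} Suppose that the soup does not percolate. Given an $\eta$-system $(a_k,p_k)$ with $a_k\in\mathcal A$ and $p_k\le p_*$, let $a_{k+1}$ be the largest element of $\mathcal A$ with $\Delta_k:=p_k\log(a_{k+1}/a_k)\le\delta$. Then $\Delta_k\ge\delta/2$ and $a_{k+1}\ge T^2a_k$. The mass $m_k:=m((a_k,a_{k+1}])$ is carried by $[Ta_k,a_{k+1}/T]$, so Proposition \ref{pr:window} gives $p_km_k<1+\epsilon_1$. Proposition \ref{pr:step} with $\theta:=(1-2\epsilon_1)p_km_k\le1-\epsilon_1$ produces an $\eta$-system $(a_{k+1},p_{k+1})$.

If $m_k=0$, then $p_{k+1}\le p_k$. If $m_k>0$, then $m_k\ge\lambda$, so $p_k\le2/\lambda$ and $p_{k+1}\le3Kp_k\le p_*$. The iteration can therefore go on forever.

Put $x:=\gamma+c_*\Delta_k\le(1+\epsilon_1)c_*\Delta_k$ and $\theta':=(1-4\epsilon_1)p_km_k$. By \eqref{eq:step},
\[
\frac{p_{k+1}}{p_k}\ge1-x+(1-\epsilon_1)^2\frac\theta{1-\theta}\ge\frac{1-x}{1-\theta'} .
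\]
Hence $1/p_{k+1}\le1/p_k-(1-4\epsilon_1)m_k+(1+3\epsilon_1)c_*\log(a_{k+1}/a_k)$. Summing,
\begin{equation}\label{eq:sum}
0<1/p_k\le(1+3\epsilon_1)c_*\log a_k-(1-4\epsilon_1)m([2,a_k]).
\end{equation}
In particular $1/p_k\le\log a_k$, so $\log a_{k+1}\le(1+\delta)\log a_k$. For the first $k$ with $a_k\ge L$, \eqref{eq:sum} gives $(1-4\epsilon_1)(1-\epsilon_1)(1+\epsilon)<(1+3\epsilon_1)(1+\epsilon_1)$. This is false, and the claim follows.
\end{proof}

\section{Proofs of Propositions \ref{pr:step} and \ref{pr:end}}

Both proofs rest on the fact that the graph formed by long trajectories and links is locally close to a tree. We establish this first.

\subsection{Chains and bypasses}

Fix an $\eta$-link system $Z$ of scale $a$ and strength $p$, and parameters $K\ge1$, $T\ge4$, $b\ge Ta$ and $\gamma\le\gamma_0$, with $a\ge2/\gamma$. Put $D:=(1+\eta)pa^2$ and $R:=\sqrt a/\gamma$, and replace $Z$ by its $\gamma$-cutoff. By \eqref{eq:cutoff},
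\[Z1\le D,\qquad(1-\gamma)pa^2\le\av{Z1}\le pa^2 .\]
We call the trajectories of size at most $a$ the \emph{environment}.

Choose an odd integer $\hat a\in[(1+\gamma)a,(1+2\gamma)a]$. A path of size $\ell$ has $n_\ell:=\lfloor\ell/\hat a\rfloor$ \emph{pieces}: the sub-paths of size $a$ starting at the times $i\hat a$, $0\le i<n_\ell$. A \emph{link} between two paths is a choice of one piece in each, such that $Z=1$ on the pair. The \emph{carriers} are a thinning of the soup, with intensity $\nu'$ supported on $[Ta,b]$, such that
\[\vartheta:=D\sum_\ell\nu'(\ell)n_\ell^2\le2 .\]

A \emph{chain of order $k\ge0$} from a path $\zeta_0$ to a path $\zeta_{k+1}$ consists of distinct carriers $\zeta_1,\dots,\zeta_k$, together with a link between $\zeta_t$ and $\zeta_{t+1}$ for each $0\le t\le k$. A \emph{bypass} of it is a chain of order at most $K$ between two different terms, which uses none of $\zeta_1,\dots,\zeta_k$ as a carrier and is not one of the given links. Suppose that two terms are also joined by a different chain of order at most $K$. Cutting that chain at its visits to the given one produces a bypass. Therefore:
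\begin{equation}\label{eq:unique}
\text{if there is no bypass, no two terms are joined by another chain of order at most $K$.}
\end{equation}

Let $M_i$ be the Markov kernel from a piece of a walk to the piece $i$ places later. Thus $M_0=I$, $M_{-i}=M_i^*$, and $M_i(\alpha,\beta)=\hk_{i\hat a-a+1}(\beta(0)-\alpha(a-1))$ for $i\ge1$. Put
\[
U:=\frac ZD,\qquad M:=\frac D\vartheta\sum_\ell\nu'(\ell)\sum_{0\le i,j<n_\ell}M_{j-i}\quad(\text{if }\vartheta>0).
\]
All these kernels and their adjoints are sub-Markov. So the supremum of a product of them is at most the supremum of any one factor. By \eqref{eq:rw},
\begin{equation}\label{eq:sup}
\sup U\le1/D,\qquad\sup M_{\pm1}\le C(\gamma a)^{-d/2},\qquad\sup M_i\le C(|i|a)^{-d/2}\quad(|i|\ge2).
\end{equation}

Given the environment and a path $\zeta_0$ of size $\ell_0$, the \emph{ideal chain} of order $k$ is built as follows, for $t=0,\dots,k$.
\begin{itemize}
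\item Choose a uniform piece $\alpha_t$ of $\zeta_t$.
\item Choose $\beta_{t+1}$ from the sub-probability measure $U(\alpha_t,\beta)\Lambda_a(d\beta)$. With the remaining probability, declare a \emph{failure} and set $\beta_{t+1}:=\alpha_t$.
\item Choose a size $\ell$ with probability proportional to $\nu'(\ell)n_\ell^2$, or take $\ell=\ell_0$ if $t=k$. Extend $\beta_{t+1}$ by two independent walks to a path $\zeta_{t+1}$ of size $\ell$, in which it is a piece of uniform index.
\end{itemize}
Let $\phi\ge0$ be a function of a chain, the environment and the other carriers. Conditionally on the environment and on $\zeta_0$, the Mecke formula gives
\begin{equation}\label{eq:mecke}
\E\int\sum_{\substack{\text{chains of order }k\\\text{from }\zeta_0\text{ to }\xi}}\phi\ \Lambda_{\ell_0}(d\xi)=n_{\ell_0}^2D\vartheta^k\,\E^{\rm ideal}[\phi;\text{ no failure}].
\end{equation}
On the right, the other carriers are an independent copy of the carrier process.

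\begin{lemma}\label{le:ideal}
Let $1\le k\le K$ and $L\ge b\vee\ell_0$. Let $\zeta_0$ be a simple random walk independent of the environment. After averaging over both, the ideal chain has the following properties.
\begin{enumerate}
\item[(a)] Given its size, each $\zeta_t$ has the increments of a simple random walk. A failure occurs with probability at most $(K+1)(\eta+\gamma)$.
\item[(b)] The probability that there is no failure but there is a bypass is at most
\[\mathsf e:=C_K\big(p\sigma(a,L)+\gamma^{-d/2}pa^{2-d/2}+1/T\big).\]
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $U+(1-U1)I$ is symmetric and Markov, so it preserves $\av\cdot$ by \eqref{eq:mtp}. By induction on $t$, the pair formed by $\zeta_t$ and the environment is distributed, up to translation, as a simple random walk and an independent environment. Since $1-\av{U1}\le\eta+\gamma$, this proves (a).

For (b), fix $t<t'$ and $r\le K$. Consider the bypasses of order $r$ that leave $\zeta_t$ from the piece $i$ places after $\alpha_t$ and enter $\zeta_{t'}$ at the piece $j$ places after $\beta_{t'}$. Here $|i|,|j|\le L/a$. By the stationarity just proved and the Mecke formula, their expected number, on the event of no failure, is at most
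\[
D\vartheta^r\av{W(\alpha,\alpha)},\qquad W:=(UM)^{t'-t-1}U\,M_j\,(UM)^rU\,M_{-i}.
\]
By \eqref{eq:sup}, the pairs $(i,j)\neq(0,0)$ contribute at most
\[
C_KD\Big((\gamma a)^{-d/2}+\sum_{2\le h\le L/a}h\,(ha)^{-d/2}\Big)\le C_K\big(\gamma^{-d/2}pa^{2-d/2}+p\sigma(a,L)\big).
\]
If $i=j=0$, then $W$ contains a factor $M$, since a bypass is not a link of the chain. This factor is a convex combination of the kernels $M_h$. As $n_\ell\ge T/2$, the weight of $M_0$ is at most $2/T$. For that term we use a factor $U$ instead. So $D\sup W\le CD(\gamma a)^{-d/2}+2/T$. Summing over $t,t',r$ proves (b).
\end{proof}

Finally, explore the carriers from a finite set of paths, which form layer $0$. Layer $k+1$ consists of the carriers that are linked to layer $k$ and belong to no earlier layer. Given the environment, the layers are dominated by the generations of a branching process. In it, the children of $\zeta$ form a Poisson process whose intensity is that of the carriers, multiplied by the number of links to $\zeta$. Let $\Sigma_k$ be the total number of pieces in generation $k$. Since $Z1\le D$, the conditional mean of $\Sigma_{k+1}$ is at most $\vartheta\Sigma_k$, and its conditional variance is at most $\vartheta(b/a)\Sigma_k$. So for a single ancestor with at most $2b/a$ pieces, and for almost every environment,
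\begin{equation}\label{eq:bp}
\E[\Sigma_k^2\mid\text{environment}]\le C_K(b/a)^2,\qquad k\le K.
\end{equation}

\subsection{Passing to a larger scale}

\begin{proof}[Proof of Proposition \ref{pr:step}]
It suffices to prove \eqref{eq:step} with $C_K\gamma$ in place of $\gamma$, for $\gamma$ small in terms of $K$ and $\eta$. Use Subsection 5.1 with $b:=a'/T$. For large $T$ and $\ell\ge Ta$ we have $an_\ell\ge(1-3\gamma)\ell$, and hence $Dn_\ell^2\ge p\ell^2$. So we can choose carriers with $\vartheta=\theta$.

Let $s:=\hat a\lceil b/\hat a\rceil$ and $n:=\lfloor a'/s\rfloor\ge T/3$. Of a path of size $a'$ we use only the initial part of size $\ell_0:=ns$. This part has $n':=ns/\hat a$ pieces, and $1-3\gamma\le n'a/a'\le1$. Call a chain \emph{short} if its order is at most $K$ and all its carriers have diameter at most $\sqrt b/\gamma$. Let $Z^0(\xi,\xi')$ be the indicator that a short chain joins $\xi$ to $\xi'$.

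Below we integrate over the soup, over a random walk $\xi$, and over $\Lambda_{a'}(d\xi')$. Let $\bar H$ be the integral of the number of short chains. By \eqref{eq:mecke}, Lemma \ref{le:ideal}(a) and \eqref{eq:rw},
\begin{equation}\label{eq:Hbar}
\bar H=n'^2\Big(\av{Z1}+D\sum_{k=1}^K\theta^k\chi_k\Big),\qquad1-(K+1)(\eta+2\gamma)\le\chi_k\le1 .
\end{equation}

\emph{Step 1: double links.} Let $J$ be the number of links between $\xi$ and $\xi'$. The integral of $\binom J2$ is at most $\frac12n'^2\sum I_{ij}$. Here the sum is over $(i,j)\ne(0,0)$ with $|i|,|j|\le n'$, and $I_{ij}:=\av{(ZM_jZM_{-i})(\alpha,\alpha)}$. We claim that, for large $T$,
\begin{equation}\label{eq:double}
\tfrac12\sum I_{ij}\le pa^2(c_*\Delta+\gamma).
\end{equation}
By \eqref{eq:sup}, $I_{ij}\le C_\gamma D^2(a(|i|\vee|j|))^{-d/2}$. If $d\ge5$, the sum is at most $C_\gamma D^2a^{-d/2}\le C_\gamma pa^2/T$. If $d=4$, the same bound holds for the terms with $ij=0$.

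Let $d=4$ and $ij\neq0$, and denote the two links by $(\alpha,\beta)$ and $(\alpha',\beta')$. Under $M_i(\alpha,\cdot)$, the event $|\alpha'(0)-\alpha(0)|\le4R$ has probability at most $C_\gamma i^{-2}$. Also $\sup ZM_jZ\le C_\gamma D^2(aj)^{-2}$. So this event contributes at most $C_\gamma pa^2/T$ in total.

Outside this event the two links are independent by (L2), so we may replace $Z$ by $\E Z$. Now drop the restriction on $\alpha'(0)$, and sum over the joint translates of $(\alpha',\beta')$. This convolves two heat kernels into $\hk_{(|i|+|j|)\hat a-2a+2}(z)$, where $|z|\le2R$ and $z$ depends on $i,j$ only through their signs. By \eqref{eq:lclt}, the four choices of signs contribute at most
\[
4\av{Z1}^2\Big(\frac{c_*}2+o(1)\Big)\frac{\log n'}{\hat a^2}\le2pa^2(c_*+o(1))\Delta\qquad(T\to\infty).
\]
This proves \eqref{eq:double}.

\emph{Step 2: the mean degree.} By \eqref{eq:unique},
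\[Z^0\ge J-\binom J2+\#\{\text{short chains of positive order without a bypass}\}.\]
Integrate, using \eqref{eq:double}, \eqref{eq:mecke} and Lemma \ref{le:ideal}(b) with $L=a'$:
\begin{equation}\label{eq:mean}
\av{Z^01}\ge\bar H-n'^2\Big(pa^2(c_*\Delta+\gamma)+D\,\mathsf e\sum_{k=1}^K\theta^k\Big).
\end{equation}
Here $\mathsf e\le C_K(\delta+2\gamma^{-d/2}/T)$. We can choose $\delta$, depending only on $K$ and $\eta$, so that $c_*\Delta+\gamma+2K\mathsf e\le\eta/8$ for small $\gamma$ and large $T$. Since $\bar H\ge n'^2pa^2/2$, we then have $\av{Z^01}\ge(1-\eta/4)\bar H$.

\emph{Step 3: trimming.} For a path $\xi$ of size $s$, let $h(\xi)$ be $n'$ times the $\Lambda_a$-measure of the paths $\beta$ that are joined to $\xi$ by a short chain, where $\beta$ is regarded as a single piece. The sum $H$ of $h$ over $n$ consecutive segments satisfies $Z^01\le H$ and $\av H\le\bar H$. The function $h(\xi)$ is determined by the trajectories that start within distance $C_K\sqrt b/\gamma$ of $\xi$.

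Moreover, $h(\xi)$ is at most $n'D$ times the number of pieces in layers $0,\dots,K$ around $\xi$. So \eqref{eq:bp} allows $V=C_Kn'Db/a\le C_K\bar H/n$ in Lemma \ref{le:trim}. With $t=\eta/2$ we obtain a relation $Z'\le Z^0$ of scale $a'$ such that, for large $T$,
\[Z'1\le(1+\eta/2)\bar H,\qquad\av{Z'1}\ge\av{Z^01}-C_{K,\gamma}\bar H/(\eta^2n)\ge\av{Z^01}-\gamma\bar H .\]
With Step 2 and $\gamma\le\eta/8$, this gives (L3) for $p':=\av{Z'1}/a'^2$. Properties (L1) and (L2) hold because $C_K\sqrt b/\gamma\le\sqrt{a'}$ for large $T$. The upper bound in \eqref{eq:step} follows from $\av{Z'1}\le\bar H$. The lower bound follows from \eqref{eq:Hbar} and \eqref{eq:mean}, since $\chi_k-\mathsf e\ge1-3K\eta-C_K\gamma$.
\end{proof}

\subsection{Coarse graining}

\begin{proof}[Proof of Proposition \ref{pr:end}]
We choose $K$ large in terms of $\epsilon$, then a large integer $N_0$, and then let $\eta\to0$. The symbol $o(1)$ refers to this last limit and is uniform in the other data. Use Subsection 5.1 with $T:=1/\eta$ and $\gamma:=\eta^{1/d}$. Since $p\sigma(a,b)\le\eta$, we have $pb^{2-d/2}\le pa^{2-d/2}\le C\eta$. Hence $\mathsf e=o(1)$ for $L=b$. Also $R\le\eta^{1/4}\sqrt b$ and $b\ge\eta^{-2}$.

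\emph{Hubs and boxes.} Set aside an independent part of the soup, of mass $\epsilon/p$, with sizes in $[b/2,b]$. Put $s:=\lfloor b/6\rfloor$ and $\lambda:=\epsilon/(pb^2)$. After thinning and shortening, this part is a Poisson process with intensity $\lambda\Lambda_{3s}$. We call its points \emph{hubs}. The first $s$ vertices of a hub are its \emph{head} and the last $s$ are its \emph{tail}. Note that $\lambda n_s^2D=\epsilon/36+o(1)$. From the rest of the soup, choose carriers with $\vartheta=1+\epsilon/2$.

Let $r:=K^{1/3}\sqrt b$. For $v\in\Z^2$ let $x_v:=\lceil20r\rceil(v,0,\dots,0)$, $B_v:=B(x_v,r)$ and $\widetilde B_v:=B(x_v,5r)$. Let $v'$ be a neighbor of $v$. Given a head contained in $\widetilde B_v$, the invariance principle shows that the tail is contained in $B_{v'}$ with probability at least $\psi:=e^{-CK^{2/3}}$. By \eqref{eq:rw}, given the head and this event,
\begin{equation}\label{eq:taillaw}
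\text{the law of the tail is at most $C_Kb^{-d/2}\Lambda_s$, restricted to paths in $B_{v'}$.}
\end{equation}

\emph{One box.} Let $\xi_1,\dots,\xi_{N_0}$ be independent paths in $B_v$, independent of the soup, whose laws obey the bound in \eqref{eq:taillaw}. Explore the layers from these paths, using only the carriers contained in $\widetilde B_v$. Let $Y'$ be the number of hubs whose head is contained in $\widetilde B_v$ and is linked to layer $K$. We claim that, for a suitable $K$,
\begin{equation}\label{eq:onebox}
\PP[Y'\ge2N_0/\psi]\ge1-C_K/N_0-o(1).
\end{equation}

Consider the dominating branching process, restricted to $\widetilde B_v$, with heads as generation $K+1$. Let $Y$ be the size of that generation, coupled so that $Y'\le Y$. Let $\mathcal F$ be generated by the environment and the $\xi_i$. Then
\begin{equation}\label{eq:EY}
\E[Y\mid\mathcal F]=\lambda n_s^2D\vartheta^K\sum_{i=1}^{N_0}\PP^{\rm ideal}_{\xi_i}\big[\text{no failure};\ \zeta_1,\dots,\zeta_{K+1}\subset\widetilde B_v\big].
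\end{equation}
Given $\mathcal F$, the $N_0$ families are independent. In each, given generation $K$, the number of heads is Poisson with mean at most $\lambda n_sD\Sigma_K\le C\Sigma_Ka/b$. So \eqref{eq:bp} gives $\var(Y\mid\mathcal F)\le C_KN_0$.

We first bound \eqref{eq:EY} from below. For $1\le t\le K$, let $\omega_t$ be the displacement of $\zeta_t$ across the stretch that separates $\beta_t$ from $\alpha_t$, with $\omega_t=0$ if they are the same piece. Given the sizes and indices, the $\omega_t$ are increments of independent simple random walks over times at most $b$. This holds whatever the environment, and whether or not a failure occurs. Let $G$ be the event that all the partial sums of the $\omega_t$ lie in $B(0,r)$, and that the $2K+2$ walks used in the extensions have diameter at most $r$. By \eqref{eq:rw}, for large $K$,
\[\PP^{\rm ideal}_{\xi_i}[G]\ge ce^{-CK^{1/3}}-CKe^{-cK^{2/3}}\ge e^{-CK^{1/3}}.\]
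On $G$, if there is no failure, the chain stays in $B(x_v,3r+(K+1)R)\subset\widetilde B_v$. By \eqref{eq:taillaw}, the law of $\xi_i$ is at most $C_K$ times that of a walk started uniformly in $B_v$. So Lemma \ref{le:ideal}(a) shows that the failure probability has mean $o(1)$. Fix $K$ so large that $\frac\epsilon{40}(1+\epsilon/2)^Ke^{-CK^{1/3}}\ge4/\psi$. Then $\E[Y\mid\mathcal F]\ge3N_0/\psi$ with probability $1-o(1)$. Chebyshev's inequality now gives \eqref{eq:onebox} with $Y$ in place of $Y'$.

It remains to show that $\E[Y-Y']=o(1)$. By \eqref{eq:mecke}, $\E Y$ is the expected number of chains of order $K$ in $\widetilde B_v$ from one of the $\xi_i$ to a head. Call such a chain \emph{clean} if it has no bypass, and none of its terms is joined to another $\xi_{i'}$ by a chain of order at most $K$ through other carriers. By \eqref{eq:unique}, the $t$-th carrier of a clean chain lies in layer $t$, and different clean chains end at different hubs. So $Y'$ is at least the number of clean chains.

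By Lemma \ref{le:ideal}(b), the expected number of chains with a bypass is $o(1)$. Next fix the environment and a chain from $\xi_i$. Its terms have at most $C_Kb/a$ pieces in total. By $Z1\le D$ and \eqref{eq:taillaw}, the expected number of chains from these pieces to $\xi_{i'}$ is at most
\[C_K(b/a)^2Db^{-d/2}\le C_Kpb^{2-d/2}=o(1).\]
Thus $\E[Y-Y']=o(1)$. As $Y-Y'$ is a non-negative integer, \eqref{eq:onebox} follows.

\emph{Oriented percolation.} With positive probability, $N_0$ hubs have their head in $\widetilde B_{(-1,0)}$ and their tail in $B_{(0,0)}$. Hand these tails to the site $(0,0)$. Go through the sites $v\in\mathbb N^2$ in order of increasing $v_1+v_2$. If $v$ has been handed $N_0$ tails, use them as $\xi_1,\dots,\xi_{N_0}$. Declare $v$ \emph{open} if, for each $v'\in\{v+(1,0),v+(0,1)\}$, at least $N_0$ of the hubs counted by $Y'$ have their tail in $B_{v'}$. In that case hand $N_0$ such tails to each $v'$ that has none yet. At this stage we reveal of a tail only which of the two boxes, if any, contains it.

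By (L2), different sites use disjoint parts of the environment. They also use disjoint sets of carriers and heads. Given the past, the tails handed to a site are independent and satisfy \eqref{eq:taillaw}. By \eqref{eq:onebox} and Chebyshev's inequality, each examined site is therefore open with conditional probability at least $1-C_K/N_0-o(1)$. For large $N_0$ and small $\eta$, this exceeds the critical value of oriented site percolation on $\mathbb N^2$. So infinitely many sites are open with positive probability. By (L1), one of the $N_0$ initial hubs then lies in an infinite cluster.
\end{proof}

\appendix
\section{Proofs of technical lemmas}

\begin{proof}[Proof of Lemma \ref{le:f}]
Decomposing at the first visit to a finite set $A$ and reversing time gives
\[\Lambda_a(\beta\text{ meets }A)=\sum_{t<a}\sum_{x\in A}P^x[X[1,t]\cap A=\emptyset].\]
By \eqref{eq:rw}, the walk visits $A$ after time $t$ with probability at most $1\wedge(C|A|/t)$. Hence, if $|A|\le s\le a$,
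\[0\le\Lambda_a(\beta\text{ meets }A)-a\capa(A)\le Cs^2\log(2a/s).\]
The lower bound gives $f(a)\ge a^{-1}E[\capa(X[0,a-1])]$. For the upper bound, cover $X[0,a-1]$ by $\lceil a/s\rceil$ segments of size $s:=\lceil a/\log^2a\rceil$. This yields
\[f(a)\le(1+o(1))\,s^{-1}E[\capa(X[0,s-1])]+C\frac{\log\log a}{\log^2a}.\]
The lemma now follows from \eqref{eq:cap}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:trim}]
Let $\xi_1,\dots,\xi_n$ be the segments of a simple random walk, and put $g_i:=1+\diam\xi_i/\sqrt s$. Let $E_{ij}$ be the event that $\dist(\xi_i,\xi_j)\le2A\sqrt s$. Given the walk, $h(\xi_i)$ and $h(\xi_j)$ are independent outside $E_{ij}$. Their conditional means depend only on the increments of $\xi_i$ and $\xi_j$ respectively, and these are independent for $i\ne j$. So their covariance is at most
\[\E[h(\xi_i)h(\xi_j);E_{ij}]\le V^2\,\E[g_i^dg_j^d;E_{ij}].\]
If $|i-j|\ge2$, then given the increments of the two segments, \eqref{eq:rw} bounds the probability of $E_{ij}$ by $C_A(g_i+g_j)^d|i-j|^{-d/2}$. All moments of $g_i$ are bounded uniformly in $s$, so $\var(H)\le C_AV^2n$.

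The degree bound on $Z$ is clear. By \eqref{eq:mtp}, the loss $\av{Z^01}-\av{Z1}$ is at most $2\av{H\mathbf 1\{H>(1+t)\bar H\}}$. On this event $H\le2(H-\av H)^2/(t^2\bar H)$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:three}]
Assume $X_0=0$, and choose an odd $\hat a\in[(1+\gamma)a,(1+2\gamma)a]$. In each walk, consider the sub-paths of size $a$ starting at the times $i\hat a$, $1\le i\le n$. Let $J$ count the pairs with $Z=1$ that consist of such a sub-path of $X$ and such a sub-path of $Y$ or $Y'$. We use $\PP[J\ge1]\ge\E J-\E\binom J2$.

The contribution of $Y$ to $\E J$ is $\sum_zk(z)\sum_{i,j}\hk_{(i+j)\hat a}(z-Y_0)$, where $k\ge0$ is supported in $B(0,R)$ and has total mass $\av{Z1}$. The same holds for $Y'$. By \eqref{eq:lclt}, $\E J\ge(1-8\gamma)c_*q\log n$ for large $n$.

Put $\Gamma(z):=(1+|z|^2/a)^{-1}$ and $x_i:=X_{i\hat a}$. Fix the soup and a path $\alpha$, and run a walk from $y$. Consider its sub-paths starting at the times $t_j$, $j\ge1$, where either $t_j=j\hat a$ or $t_j=j\hat a-a+1$. By \eqref{eq:rw}, the expected number of those related to $\alpha$ is at most
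\[2qa^2\max_{|z|\le R}\sum_j\hk_{t_j}(\alpha(0)-y+z)\le C_\gamma q\,\Gamma(\alpha(0)-y).\]
Condition on $X$ and apply this bound twice, using the Markov property. The pairs counted by $\binom J2$ that involve two different sub-paths of $Y$ or $Y'$ then contribute at most
\begin{equation}\label{eq:gamma}
C_\gamma q^2\sum_{i,i'=1}^nE\big[\Gamma(x_i)\Gamma(x_{i'})+\Gamma(x_i)\Gamma(x_{i'}-x_i)\big].
\end{equation}
By \eqref{eq:rw}, $\sup_zE\Gamma(x_i+z)\le C/i$ and $\sup_zE[\Gamma(x_i+z)^2]\le Ci^{-2}\log(2i)$. By the independence of increments, the first term in \eqref{eq:gamma} is at most $C/((i\wedge i')(1+|i-i'|))$. So is the second, after conditioning on $x_{i'}-x_i$. Hence \eqref{eq:gamma} is at most $C_\gamma q^2\log^2n$.

For the pairs that share a sub-path of $Y$ or $Y'$, exchange the roles of the walks. They contribute at most $C_\gamma q^2\sum_{j\le n}1/j$. Altogether $\E\binom J2\le C_\gamma(q\log n)^2$.
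\end{proof}

\end{document}
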